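# Lie powers of modules for a cyclic group of prime-power order

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $C$ be a cyclic $p$-group and $K$ a field of characteristic $p$. We prove that the Lie resolvents $\Phi^n$ on the Green ring $R_{KC}$ vanish whenever $p^2$ divides $n$, and we give a recursion for $\Phi^p$. This determines the decomposition into indecomposables of every Lie power of every $KC$-module.

**Keywords:** free Lie algebra, Lie power, Lie resolvent, Adams operation, cyclic $p$-group

## 1. Introduction

Let $K$ be a field of prime characteristic $p$ and $C$ a cyclic group of order $p^\nu$. Every finite-dimensional $KC$-module $V$ is a direct sum of Jordan blocks $V_1,\dots,V_{p^\nu}$, where the subscript is the dimension. The homogeneous component $L^n(V)$ of the free Lie algebra on $V$ is again a $KC$-module, the $n$th *Lie power* of $V$. The decomposition problem asks for the multiplicities of the $V_s$ in $L^n(V)$. Equivalently, it asks for the Jordan form of a unipotent matrix acting on a free Lie algebra.

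For $\nu=1$ the problem was solved by Bryant, Kovács and Stöhr [6], and Bryant [4] gave the solution as a formula. Bryant and Michos [7] treated free modules for all $\nu$. The general problem was the subject of a lecture by Johnson [16]. As far as we know, it has not been solved for any $\nu>1$.

The natural setting is the Green ring $R_{KC}$. Bryant [3] showed that, for any group, there are linear maps $\Phi^d$ on the Green ring, the *Lie resolvents*, such that
$$L^n(V)=\frac1n\sum_{d\mid n}\Phi^d(V^{n/d}).\tag{1.1}$$
For $d$ not divisible by $p$, results of Bryant [3] and of Bryant and Schocker [8] give
$$\Phi^d=\mu(d)\psi^d,\qquad \Phi^{p^kd}=\Phi^{p^k}\circ\Phi^d,\tag{1.2}$$
where $\mu$ is the Möbius function and $\psi^d$ is the Adams operation. Bryant and Johnson [5] determined these Adams operations on $R_{KC}$. What remains is the infinite sequence $\Phi^p,\Phi^{p^2},\dots$, and this paper determines all of its terms.

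The first main result (Theorem 5.1) is that
$$\Phi^{p^k}=0\quad\text{on }R_{KC},\text{ for all }k\geq2.$$
Thus, when $p$ divides $n$,
$$L^n(V)=\frac1n\sum_{d\mid n,\ p\nmid d}\mu(d)\Bigl(\psi^d(V^{n/d})+\Phi^p\bigl(\psi^d(V^{n/pd})\bigr)\Bigr).\tag{1.3}$$
This has the shape of Brandt's character formula [2], but it describes the module up to isomorphism. The vanishing characterises the cyclic groups among finite $p$-groups (Corollary 5.2).

The second main result (Theorem 6.2) is an explicit recursion for $\Phi^p(V_s)$ when $p$ is odd. For $p=2$ this map is known from the work of Gow and Laffey [15] on exterior squares. Together with [5], the two theorems solve the decomposition problem for all $p$, $\nu$, $n$ and $V$.

The proof is an induction on $\nu$. Semisimplifying the action of the subgroup of order $p$ lowers $\nu$ by one, but it replaces vector spaces by objects of the Verlinde category. We therefore prove the theorem with coefficients in that category. The central step is a tensor decomposition of the shuffle algebra (Theorem 4.4).

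Several tools come from elsewhere. For semisimplification and the Verlinde category we follow Etingof and Ostrik [14, 18]. Lie algebras in that category were studied by Etingof [13]. James–Hopf maps are used as in Selick and Wu [21]. For ordinary modules, the infinite towers in Section 4 correspond to the sums $V_b\oplus V_{p-1}\oplus V_{p-1}\oplus\cdots$ found in [6]. They are also analogous to the families in the homology of free differential Lie algebras found by Cohen, Moore and Neisendorfer [10].

## 2. Preliminaries

All modules and constructions are defined over the prime field, so we take $K=\mathbb F_p$. Let $g$ generate $C$. When $\nu\geq1$, put $q=p^{\nu-1}$, $Z=\langle g^q\rangle$ and $y=g^q-1$. Write $V_0=0$, and let $\Omega V_s=V_{pq-s}$ be the Heller translate. The sign $\simeq$ denotes isomorphism in the stable category.

A *$Z$-block* of a module is an indecomposable summand of its restriction to $Z$. For $0\leq r\leq q$, the module $V_{kq+r}$ has $r$ such blocks of size $k+1$ and $q-r$ of size $k$.

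The *semisimplification* of the module category of a cyclic $p$-group is obtained by annihilating the indecomposables of dimension divisible by $p$ and all non-isomorphisms between indecomposables. It is a semisimple symmetric tensor category, and the quotient functor is symmetric monoidal [14]. For the group of order $p$ it is the *Verlinde category* $\mathcal V$. Its simple objects $[1],\dots,[p-1]$ are the images of $V_1,\dots,V_{p-1}$, and
$$[a]\otimes[b]=\bigoplus_c[c],\qquad c=|a-b|+1,\ |a-b|+3,\ \dots,\ \min(a+b,2p-a-b)-1.\tag{2.1}$$
Put $[0]=[p]=0$, $1=[1]$ and $\Pi=[p-1]$. For odd $p$ the category is graded modulo $2$, with $[a]$ of parity $a-1$, and $\Pi$ is an odd line in the sense of super vector spaces. For $p=2$ it is the category of vector spaces.

Let $\mathcal D_\nu$ be the category of objects of $\mathcal V$ with an action of $C$. Its indecomposables are the $[a]\otimes V_s$, and they are self-dual. The $[1]$-component $U_{[1]}$ of an object $U$ is an ordinary $KC$-module. We use the same symbol for an object and its class in the Green ring of $\mathcal D_\nu$. For indecomposable $M$, the *multiplicity space* $\operatorname{Mult}_M(U)$ is the quotient of $\operatorname{Hom}(M,U)$ by the maps that are not split injections.

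If $H\leq C$ and $W$ is a $KC$-module, let $\Psi_HW$ be the image of $W$ in the semisimplification for $H$. It carries an action of $C/H$. Taking $H=Z$, we obtain an additive symmetric monoidal functor
$$\Psi:\mathcal D_\nu\to\mathcal D_{\nu-1},\qquad \Psi([a]\otimes W)=[a]\otimes\Psi_ZW.$$
The multiplicity spaces of simple objects in $\Psi_HV_s$ are subquotients of $V_s$. Hence each is zero or an indecomposable $C/H$-module. In particular,
$$\Psi V_{kq+r}=([k+1]\otimes V_r)\oplus([k]\otimes V_{q-r}).\tag{2.2}$$
For $\nu=1$, a morphism $f$ is a stable isomorphism if and only if $\Psi f$ is an isomorphism. It is a split injection if and only if both $f$ and $\Psi f$ are injective.

**Lemma 2.1.** *If $f:V_s\to V_t$ induces an isomorphism between non-zero isotypic components of $\Psi_HV_s$ and $\Psi_HV_t$, then $f$ is an isomorphism.*

**Proof.** The dual map $f^*$ has the same property. Identifying the modules with their duals, we see that $f^*f$ is not nilpotent. ∎

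For an object $U$, let $\Gamma^nU$ and $S^nU$ be the invariants and coinvariants of the symmetric group $\Sigma_n$ on $U^{\otimes n}$. We use the following results of Almkvist and Fossum [1] for the group of order $p$.

- The module $S^nV_b$ is projective for $p-b<n<p$.
- Multiplication by the norm of a generator of $V_b$ gives $S^nV_b\simeq S^{n+p}V_b$.
- For $n<p$, the class of $S^nV_b$ is given by the usual Gaussian binomial coefficient.

It follows that, for $a\geq2$, the algebra $\Gamma[a]=S[a]$ has top degree $p-a$. Let $\zeta$ be a primitive complex $p$th root of unity, and let $\chi$ be the ring homomorphism with $\chi[a]=\sum_{j=0}^{a-1}\zeta^{a-1-2j}$. Then
$$\sum_n\chi(\Gamma^n[a])z^n=(1-z^p)\prod_{j=0}^{a-1}(1-\zeta^{a-1-2j}z)^{-1}\qquad(a\geq2).\tag{2.3}$$

For $U\in\mathcal V$, let $\bar\Gamma U$ be the subalgebra of $\Gamma U$ generated by $U$. It is the *truncated* symmetric algebra, in which $x^p=0$ for $x\in U_{[1]}$. Its top degree $t(U)$ is additive in $U$, and $t[a]=p-a$. By (2.1),
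$$t([a]\otimes[b])=\min(a,b)\,(p-\max(a,b)).\tag{2.4}$$

Let $\omega_n\in\mathbb Z\Sigma_n$ be the left-normed bracketing operator, and let $\operatorname{Lie}(n)\subseteq K\Sigma_n$ be the module of multilinear Lie elements. For $V\in\mathcal D_\nu$, define $L^n(V)=\omega_nV^{\otimes n}$. This is isomorphic to the image of the norm of $\Sigma_n$ on $\operatorname{Lie}(n)\otimes V^{\otimes n}$. Repeated Lazard elimination [20] gives a natural isomorphism
$$L^n(U\oplus W)\cong\bigoplus_{e\mid n}\ \bigoplus_{i+j=n/e}L^e(U^{\otimes i}\otimes W^{\otimes j})^{\oplus w(i,j)}\tag{2.5}$$
for vector spaces, where the $w(i,j)$ are Witt's numbers. Its multilinear part expresses the restriction of $\operatorname{Lie}(n)$ to $\Sigma_l\times\Sigma_{n-l}$ as a sum of modules induced from $\operatorname{Lie}(e)$, with $\Sigma_e$ embedded diagonally. Hence (2.5) holds in $\mathcal D_\nu$ too.

The next observation is close to results of Erdmann, Lim and Tan [11].

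**Lemma 2.2.** *The restriction of $\operatorname{Lie}(n)$ to an abelian subgroup of $\Sigma_n$ is a sum of modules induced from semiregular subgroups.*

**Proof.** A transitive abelian group is regular. For an intransitive group, use the multilinear part of (2.5), Mackey's formula and induction on $n$. ∎

For $m$ a power of $p$, put
$$\Phi(V)=pL^p(V)-V^p,\qquad \delta_m(V)=pm\,L^{pm}(V)-V^{pm}-\Phi(V^m).$$

**Lemma 2.3.** *The map $\Phi$ is additive. If $\delta_l=0$ on $\mathcal D_\nu$ for all powers $l<m$ of $p$, then $\delta_m$ is additive.*

**Proof.** Witt's identity says that
$$(U+W)^n=\sum_{e\mid n}\frac ne\sum_{i+j=n/e}w(i,j)(U^iW^j)^e.$$
Comparison with (2.5) for $n=p$ gives the first statement. For the second, take $n=pm$ in (2.5) and substitute $eL^e(X)=X^e+\Phi(X^{e/p})+\delta_{e/p}(X)$ for $e>1$. Then apply Witt's identity in degrees $pm$ and $m$. ∎

Finally, $\operatorname{Lie}(p)$ is the sum of a projective module and the augmentation submodule of the natural permutation module [12]. Hence $\ker(U\otimes S^{p-1}U\to S^pU)$ is a natural summand of $L^p(U)$.

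The mixed terms of $(U\oplus W)^{\otimes p}$ are induced from subgroups of $\Sigma_p$ of order prime to $p$. So the mixed terms in all our degree $p$ constructions are defined by idempotents, and they commute with $\Psi$.

## 3. Tensor powers

We recall the structure of the polynomial functors of degree $p$ (see [23]). There is one non-semisimple block. It contains the Schur functors $\nabla_i$ of the hooks $(p-i,1^i)$, for $0\leq i\leq p-1$, and their simple socles $F_i$. Here $\nabla_0=S^p$, and $F_0$ is the Frobenius twist. Both $\nabla_i$ and $F_i$ vanish on spaces of dimension at most $i$. With $F_p=0$ and $T_i=S^{p-i}\otimes\Lambda^i$ for $1\leq i\leq p-1$, there are exact sequences
$$0\to F_i\to\nabla_i\to F_{i+1}\to0,\qquad 0\to\nabla_i\to T_i\to\nabla_{i-1}\to0.\tag{3.1}$$
The functor $T_i$ is the projective cover and injective hull of $F_i$. It corresponds to the projective cover of a simple $K\Sigma_p$-module $J_i$, where $J_1$ is trivial. All other simple $K\Sigma_p$-modules are projective.

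Part (ii) of the following lemma refines a calculation in [18].

**Lemma 3.1.** *Let $\nu=1$ and $1\leq b\leq p$.*

(i) *For $0\leq i<b$ we have $\nabla_i(V_b)\simeq\Omega^iV_1$ and $F_i(V_b)\simeq\Omega^iV_{b-i}$, and $T_i(V_b)$ is projective if $i>0$. If also $b<p$, the surjection $V_{b+1}\to V_b$ induces a stable isomorphism on $\nabla_i$.*

(ii) *For $b<p$, the principal block component of $[b]^{\otimes p}$ for $\Sigma_p$ is $\Pi^{b-1}\otimes J_b$.*

**Proof.** For $0<i<b$ the module $S^{p-i}V_b$ is projective. Also $S^pV_b\simeq V_1$, the trivial summand being spanned by the norm. The statements about $T_i$ and $\nabla_i$ follow from (3.1).

Put $Y_i=\Omega^{-i}F_i(V_b)$. Since $\Omega^2$ is stably the identity, (3.1) shows that $Y_i$ is stably an extension of $V_1$ by $Y_{i+1}$. Starting from $Y_b=0$, we may therefore choose representatives $Y_b\subset\dots\subset Y_0$ with $\dim Y_i=b-i$. Now $Y_0\simeq V_b$, so $Y_0\cong V_b$ and $Y_i\cong V_{b-i}$.

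Finally $T_b(V_b)=\nabla_{b-1}(V_b)$, and $T_i(V_b)=0$ for $i>b$. Hence $T_i([b])=\Psi T_i(V_b)$ is $\Pi^{b-1}$ for $i=b$ and is zero otherwise. This is (ii). ∎

For $p$ odd, call $V_s$ *extreme* if $s\leq q$ or $s\geq(p-1)q$. For $p=2$, call it extreme if $s\leq q$ or $s=2q$. For $\nu=0$, call $V_1$ extreme. An object of $\mathcal D_\nu$ is *extreme* if it is a sum of objects $V_s$ and $\Pi\otimes V_s$ with $V_s$ extreme. We write $\equiv$ for congruence modulo the span of the extreme objects.

Extreme indecomposable modules are inflated from $C/Z$, or free, or (for odd $p$) Heller translates of inflated modules. So tensor products of extreme objects are extreme. For $p\geq5$, an object is extreme if and only if its restriction to $Z$ is. For $p\leq3$ and $\nu\geq2$, the same holds with the subgroup of order $p^2$ in place of $Z$. For $p\leq3$ and $\nu\leq1$, all objects are extreme.

We shall use the following lifting argument. Suppose that a finite group $G$ acts on $X\in\mathcal D_\nu$, and that $\operatorname{Mult}_M(X)$ is a projective $KG$-module for every non-extreme $M$. Then
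$$X=X_0\oplus X_1,\tag{3.2}$$
equivariantly, where $X_1$ is extreme and $X_0$ is a summand of $KG\otimes X$ with no extreme summands. Indeed, in $\operatorname{End}(X)$ modulo its radical, the projection onto the non-extreme factors is a trace, by Higman's criterion. Lift it to a trace in the finite ring $\operatorname{End}(X)$ and take an idempotent power. This idempotent is still a trace, and $X_0$ is its image.

**Lemma 3.2.** *Let $E$ be a semiregular elementary abelian $p$-subgroup of $\Sigma_n$. If $V\in\mathcal D_\nu$ and $M$ is a non-extreme indecomposable, then $\operatorname{Mult}_M(V^{\otimes n})$ is a free $KE$-module.*

**Proof.** Replacing $V$ by a tensor power, we may assume that $E$ is regular.

First let $|E|=p$. Mixed terms are permuted freely, so we may assume that $V$ is indecomposable. By Lemma 3.1(ii) we may then assume that $V$ is an ordinary module and $M=V_s$. If $p=2$, then $V\otimes V$ is extreme and there is nothing to prove.

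For odd $p$, let $H=Z$ if $p\geq5$, and let $|H|=9$ if $p=3$. The restriction of $M$ to $H$ has a non-extreme summand $V_c$ with $p\nmid c$. Let $M'$ be its multiplicity space in $\Psi_HM$. By Lemma 2.1, the functor $\operatorname{Mult}_{M'}\operatorname{Mult}_{V_c}\Psi_H$ kills all non-isomorphisms between indecomposables. Hence it has $\operatorname{Mult}_M$ as a direct summand. Since $\Psi_H$ is symmetric monoidal, it suffices to show that $\operatorname{Mult}_{V_c}(S^{\otimes p})$ is free for every simple object $S$ of the semisimplification for $H$.

For $p\geq5$ this is Lemma 3.1(ii). For $p=3$, the objects $V_1,V_2,V_7,V_8$ form a group under tensor product, and $V_5=V_2V_4$ and $V_4^3=V_2+V_8+3V_4$ in the semisimplification. It is enough to consider $S=V_c=V_4$. The multiplicity space of $\Pi$ in $\Psi(V_4^{\otimes3})=(\Pi\oplus V_2)^{\otimes3}$ is $K\oplus KE$. It is also the sum of the multiplicity spaces of $V_8$ and $V_4$ in $V_4^{\otimes3}$. So the latter is $KE$.

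Now let $E=E_0\times E_1$ with $|E_1|=p$. By induction and (3.2), $V^{\otimes E_0}$ is a summand of $X\oplus(KE_0\otimes Y)$ with $X$ extreme. Consider the $p$th tensor power of this sum, with $E_1$ permuting the factors. The term $X^{\otimes p}$ is extreme, and the mixed terms are induced from the trivial subgroup. The last term is a sum of objects induced from the trivial subgroup or from $Y^{\otimes p}$ for a subgroup of order $p$. The result follows from the first case. ∎

**Proposition 3.3.** *Let $n$ be a power of $p$. Then $\operatorname{Lie}(n)\otimes V^{\otimes n}$ has a decomposition (3.2) for $\Sigma_n$, and the object $B=(X_0)_{\Sigma_n}$ satisfies $nB\equiv V^n$. The same holds with $\operatorname{Lie}(n)^*$ in place of $\operatorname{Lie}(n)$.*

**Proof.** Let $M$ be non-extreme and $W=\operatorname{Mult}_M(V^{\otimes n})$. By Lemmas 2.2 and 3.2 and Chouinard's theorem, $\operatorname{Lie}(n)\otimes W$ is projective. This gives the decomposition. The character of $\operatorname{Lie}(n)$ has degree $(n-1)!$ and vanishes on non-identity $p$-regular elements. So the coinvariants of $\operatorname{Lie}(n)\otimes W$ have dimension $(\dim W)/n$, and this is the multiplicity of $M$ in $B$. The dual case is identical. ∎

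## 4. The shuffle algebra

For $V\in\mathcal D_\nu$, let $T$ be the tensor algebra on $V^*$, with $V^*$ primitive. Its graded dual is the *shuffle algebra* $A=A(V)$, with $A^n=V^{\otimes n}$. Let $A^+$ be the part of positive degree, and put $I=A^+/A^+A^+$. We refer to $A^+A^+$ as the *products*.

Let $D^n=\ker\omega_n^*$ be the annihilator of $L^n(V^*)$. We study the exact sequence
$$\mathcal E_n(V):\qquad0\to D^n\to A^n\to Q^n\to0.$$
By self-duality, $Q^n\cong L^n(V)$. The multilinear primitive elements of a tensor algebra form $\operatorname{Lie}(n)$. Hence $I^n$ and $Q^n$ are, respectively, the coinvariants and the image of the norm on $\operatorname{Lie}(n)^*\otimes V^{\otimes n}$.

The James–Hopf map $\theta:T\to T(T^+)$ sends a word to the sum, over all partitions of its set of positions, of the tensor product of the corresponding subwords. The parts are ordered by their last positions. Thus $\theta(uv)=\sum\theta(u')\otimes u''v$ for a letter $v$, where $\sum u'\otimes u''$ is the coproduct of $u$.

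If $T^+$ is declared primitive in the target, then $\theta$ is a coalgebra map. It is defined over $\mathbb Z$, where primitive elements are Lie elements. So each component of $\theta\omega_n$ factors through a bracketing operator, by an identity in $\mathbb Z\Sigma_n$.

Let $\sigma:A(A^+)\to A$ be the dual algebra map, and let $\gamma:\Gamma(A^+)\to A$ be its restriction. We write $\gamma_j(x)=\gamma(x^{\otimes j})$ for $x\in A^+_{[1]}$. The map $\gamma$ is *associative*: the two resulting maps $\Gamma(\Gamma^+(A^+))\to A$ agree. Both are dual to summation over pairs of nested partitions.

The next result is due to Radford [19] for vector spaces. It is a dual form of the Poincaré–Birkhoff–Witt theorem (compare [13]).

**Proposition 4.1.** *Every graded section $Q\to A^+$ in $\mathcal V$ induces an isomorphism $\gamma:\Gamma Q\to A$, under which $D$ corresponds to $\Gamma^{\geq2}Q$. Consequently $A$ is the truncated symmetric algebra on any graded complement to the products in $A^+$, and $\gamma_p$ induces an isomorphism $I_{[1]}\to D/A^+A^+$, multiplying degrees by $p$.*

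**Proof.** Let $h:T\to S(T^+)$ be dual to $\gamma$. Let a letter $v$ act on $S(T^+)$, on the right, as the sum of multiplication by $v$ and the derivation extending $u\mapsto uv$. Then $h(u)=1\cdot u$. Taking commutators shows that every Lie element acts by the same rule as a letter. Hence, for Lie elements $x_i$,
$$h(x_1\cdots x_j)=x_1\cdots x_j+\text{terms in }S^{<j}(T^+).$$
Filter $T$ by the number of Lie factors. The $j$th quotient is an image of $S^jL$, where $L=L(V^*)$. The displayed formula shows that $T\to S(T^+)\to SL$ is an isomorphism, for any graded retraction $T^+\to L$. It is the identity on $L$. Dualising gives the first statement. The rest follows because $\Gamma[a]=\bar\Gamma[a]$ for $a\geq2$, while $\Gamma(Kx)$ is the truncated algebra on the $\gamma_{p^i}(x)$. ∎

There are natural morphisms of exact sequences
$$\mathcal E_p(A^m)\xrightarrow{\ \sigma\ }\mathcal E_{pm}(V)\xrightarrow{\ \tau\ }\mathcal E_p(I^m),\tag{4.1}$$
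whose composite is induced by $A^m\to I^m$. Here $\tau$ is the projection $A^{pm}=(A^m)^{\otimes p}\to(I^m)^{\otimes p}$.

To verify this, let $x_1,\dots,x_p$ be primitive of degree $m$. The recursion for $\theta$ shows that the component of $\theta(x_1\cdots x_p)$ in $(T^m)^{\otimes p}$ is $x_1\otimes\dots\otimes x_p$. This identifies $\tau\sigma$. We have seen that $\sigma$ preserves $D$. The map $\tau$ is dual to a coalgebra map, so it preserves products. It sends $\gamma_p(x)$ to the image of $x^{\otimes p}$. So it preserves $D$, by Proposition 4.1.

**For the rest of this section, $\nu=1$.** Let $M=[a]\otimes V_b$. If $b\leq a$, put $N(M)=P(M)=0$. If $b>a$, we choose a summand $N(M)$ of $\Gamma^pM$ and an injective hull $P(M)\subseteq M^{\otimes p}$ of it, with
$$N(M)\cong\begin{cases}V_1&\text{if }a=1,\\ V_{p-b+a}&\text{if }a\geq3\text{ is odd},\\ \Pi\otimes V_{b-a}&\text{if }a\text{ is even}.\end{cases}\tag{4.2}$$

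For $a=1$, take $N(M)=Kx^{\otimes p}$, where $x$ spans the socle of $V_b$. This is a summand of $\Gamma^pV_b$, since the norm in $S^p(V_b^*)$ does not vanish on it. It lies in the projective module $T_1(V_b)$.

For $a\geq2$, Lemma 3.1(ii) shows that $\Gamma^pM$ has the summand
$$\Pi^{a-1}\otimes\operatorname{Hom}_{\Sigma_p}(J_a,V_b^{\otimes p})=\Pi^{a-1}\otimes F_a(V_b).$$
This lies in a copy of $\Pi^{a-1}\otimes T_a(V_b)$ in $M^{\otimes p}$. Take $N(M)$ to be its non-projective part, and apply Lemma 3.1(i). Note that $\Psi N(M)=[p-b+a]\neq1$ in this case.

**Lemma 4.2.** *If $M\neq1$ is indecomposable and $N=N(M)$, then $\Psi\Gamma M=\bar\Gamma(\Psi M)\otimes\Gamma(\Psi N)$, with $\Psi N$ in degree $p$.*

**Proof.** We use three facts on connected graded Hopf algebras [17], whose proofs apply in $\mathcal V$. A map that is injective on primitives is injective. A Hopf algebra is free over a Hopf subalgebra. Dually, it is cofree over a Hopf quotient. In particular, a Hopf subalgebra or quotient with the same finite top degree is the whole algebra.

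Suppose that $b\leq a$, so that $a\geq2$. Then $\Gamma M$ has top degree $b(p-a)=t(\Psi M)$. The subalgebra of $\Psi\Gamma M$ generated by $\Psi M$ maps onto $\bar\Gamma(\Psi M)$. Comparing top degrees gives the result.

Suppose that $b>a$. Then $\Psi N$ is primitive, because it vanishes in $\Psi M^{\otimes p}$. So there is a Hopf algebra map
$$\bar\Gamma(\Psi M)\otimes\Gamma(\Psi N)\to\Psi\Gamma M.$$
For $a\geq2$ its source is a symmetric algebra. For $a=1$ the second factor is mapped by the classes of the $\gamma_{jp}(x)$, which form a divided power sequence because the class of $x$ is zero. The map is injective on primitives, and hence injective.

For $a=1$ it is bijective, by the periodicity of $S^nV_b$. For $a\geq2$ it is bijective because its source has top degree $a(p-b)+p(b-a)=b(p-a)$, which is the top degree of $\Gamma M$. ∎

We now enlarge $\Gamma M$ so as to remove the second factor. Put $P_0=M$, $N_i=N(P_{i-1})$ and $P_i=P(P_{i-1})$, so that $P_i$ has degree $p^i$. If $a\geq3$ is odd, we stop at $P_1$ and call $P_1$ *inactive*. All other $P_i$ are *active*. Define
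$$\mathcal O_0(M)=\Gamma M,\qquad\mathcal O_i(M)=\mathcal O_{i-1}(M)\otimes_{\Gamma N_i}\Gamma P_i,$$
using the map $\gamma:\Gamma N_i\to\Gamma P_{i-1}$. Let $\mathcal O(M)$ be the union of these algebras. If the group action is forgotten, then
$$\mathcal O(M)\cong\Gamma(M\oplus P_1/N_1\oplus P_2/N_2\oplus\cdots).\tag{4.3}$$

**Lemma 4.3.** *If $M\neq1$, then $\Psi\mathcal O(M)=\bar\Gamma(\Psi M)$. For active $P_i$ we have $\Psi\mathcal O_i(M)=\bar\Gamma(\Psi M)\otimes\Gamma(\Psi N_{i+1})$.*

**Proof.** Consider equivariant graded modules over a connected graded algebra, and call one *free* if it is free when the group action is forgotten. Filtering by the degrees of generators shows that tensoring with a free module preserves stable isomorphisms. By induction on degree, it also shows that a stable isomorphism between free modules induces one on their quotients by the augmentation ideal.

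We may assume that $b>a$. Choose a graded summand $\Theta$ of $\Gamma M$ with $\Psi\Theta=\bar\Gamma(\Psi M)$.

Suppose that $a=1$ or $a$ is even. Lemma 4.2 gives $\Psi\Gamma N_i=\Gamma(\Psi N_i)$, this being trivial when $N_i=1$. It therefore shows that $\Theta\otimes\Gamma N_1\to\Gamma M$ and $\Gamma N_{i+1}\to\Gamma P_i$, for $i\geq1$, are stable isomorphisms. Since $\Gamma P_i$ is free over $\Gamma N_i$, induction gives
$$\mathcal O_i(M)\simeq\Theta\otimes\Gamma P_i\simeq\Theta\otimes\Gamma N_{i+1}\qquad(i\geq1).$$
The degree of $N_{i+1}$ tends to infinity, so $\mathcal O(M)\simeq\Theta$.

Suppose that $a\geq3$ is odd. Let $x$ span the socle of $N_1$. The algebras $\Gamma N_1$ and $\Gamma P_1$ are free over $\Gamma(Kx^{\otimes p})$. Let $\Gamma'N_1$ and $\Gamma'P_1$ be their quotients by its augmentation ideal. Lemma 4.2 gives $\Psi\Gamma'N_1=\Gamma(\Psi N_1)$ and $\Gamma'P_1\simeq1$. Since $\Gamma M$ vanishes in degrees at least $p^2$, it is a module over $\Gamma'N_1$, and $\Gamma M\simeq\Theta\otimes\Gamma'N_1$. Hence $\mathcal O_1(M)\simeq\Theta\otimes\Gamma'P_1\simeq\Theta$. ∎

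Any map $M\to A^m$ extends to an algebra map $\mathcal O(M)\to A$. We define $P_i\to A$ inductively as the restriction of $\sigma:P_{i-1}^{\otimes p}\to A$, and we use $\gamma$ on each $\Gamma P_i$. These maps are compatible by the associativity of $\gamma$.

**Theorem 4.4.** *For $V\in\mathcal D_1$, there are homogeneous indecomposable subobjects $M_j$ of $A(V)$ such that the map $\bigotimes_j\mathcal O(M_j)\to A(V)$ is an isomorphism.*

**Proof.** Suppose that the $M_j$ of degree less than $n$ have been chosen so that $f:\mathcal O=\bigotimes\mathcal O(M_j)\to A$ is an isomorphism in degrees less than $n$. It suffices to show that $f$ is a split injection in degree $n$. The indecomposable summands of a complement can then be taken as the new $M_j$.

Let $\mathcal O_{<n}$ be the tensor product of the $\mathcal O_i(M_j)$, where $i$ is maximal subject to $P_i$ having degree less than $n$ in $A$. By (4.3) and Proposition 4.1, $f$ identifies the degree $n$ part of $\mathcal O_{<n}$ with $D^n$.

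Let $N\subseteq P$ be the sum of all the pairs $N_i\subseteq P_i$ of degree $n$. By Lemma 4.3, $\Psi N\to\Psi D^n$ is injective. As $N$ has no projective summands, $D^n=D_0\oplus N$ for some $D_0$. Then the degree $n$ part of $\mathcal O$ is $D_0\oplus P$. Its socle lies in $D^n$, so $f$ is injective in degree $n$.

Let $x_j$ span $M_j$ when $M_j=1$. By Lemma 4.3, $\Psi\mathcal O$ is the truncated symmetric algebra on the $\Psi M_j$ and the elements $\gamma_{p^i}(x_j)$, $i\geq1$. Apply Proposition 4.1 to $\Psi A=A(\Psi V)$. It shows that $\Psi f$ is bijective on the products of degree $n$, and that the $\gamma_{p^i}(x_j)$ of degree $n$ are independent modulo products. Thus $\Psi f$ is injective in degree $n$, and $f$ splits there. ∎

Let $\mathcal K_n(V)$ and $\mathcal C_n(V)$ be the kernel and cokernel of the natural map $\Psi D^n(V)\to D^n(\Psi V)$. The functors $\mathcal K_p$ and $\mathcal C_p$ are additive. For any object $U$, put
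$$\kappa U=(U_{[1]})^Z\cap yU_{[1]}.$$
Let $U^m\subseteq A^m$ be the sum of the active objects $P_i$ of degree $m$ in Theorem 4.4. This includes the $M_j$ of degree $m$.

**Corollary 4.5.** (i) *The sequence $\mathcal E_n(V)$ is the sum of a split sequence and the sequences $0\to N_i\to P_i\to P_i/N_i\to0$ of degree $n$. Hence $\Psi Q^n(V)$ has a natural filtration whose factors, from the bottom, are*
$$\mathcal C_n(V),\qquad Q^n(\Psi V),\qquad\Pi\otimes\mathcal K_n(V).\tag{4.4}$$
*The first two factors make up the image of $\Psi A^n$.*

(ii) *The map $\sigma$ induces isomorphisms $\mathcal K_p(U^m)\cong\mathcal K_{pm}(V)$ and $\mathcal C_p(U^m)\cong\mathcal C_{pm}(V)$.*

(iii) *The map $\mathcal C_{pm}(V)\to\mathcal C_p(Q^m)$ induced by $\tau$ is injective. The map $\sigma$ kills $\mathcal C_p(D^m)$, and it kills all components of $\mathcal K_p(D^m)$ other than the $[1]$-component.*

(iv) *The rule $x\mapsto x^{\otimes p}$ gives a natural isomorphism $\kappa U\cong\mathcal K_p(U)_{[1]}$. The kernel of the surjection $\kappa A^m\to\mathcal K_{pm}(V)_{[1]}$ is $\kappa A^m\cap A^+A^+$.*

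**Proof.** (i) The decomposition was obtained in the proof of Theorem 4.4. It shows that $\Psi D^n\to\Psi A^n\to\Psi Q^n$ is exact. It also shows that the connecting map $Q^n\to\Omega^{-1}D^n$ identifies the cokernel of $\Psi A^n\to\Psi Q^n$ with $\Pi\otimes\mathcal K_n$.

(ii) By (i), $\mathcal K_{pm}$ is the sum of the $\Psi N_i$ of degree $pm$. The image of $\Psi D^{pm}$ in $\Psi A^{pm}$ is spanned by the products and the $\gamma_{p^i}(x_j)$ with $M_j=1$. By Proposition 4.1, $\mathcal C_{pm}$ is therefore the sum of the spaces $\gamma_p((\Psi M_j)_{[1]})$, over the $M_j\neq1$ of degree $m$. The same descriptions apply in degree $p$ to each summand of $U^m$, and (ii) follows.

(iii) The sum of the $M_j$ of degree $m$ is a summand of $Q^m$, and $\mathcal C_p$ vanishes on projectives. So the statements about $\mathcal C$ follow from (ii) and (4.1).

The object $\mathcal K_p(D^m)$ comes from $\Psi\Gamma^pD^m$. By associativity, $\gamma$ maps $\Gamma^pD^m$ into $\mathcal O_{<m}$. Consider the inclusion $\mathcal O_{<m}\to\mathcal O_{<pm}$ and the descriptions in Lemma 4.3. The positive part of a factor $\Gamma(\Psi N_i)$ maps to zero if $N_i\neq1$, because it is then generated by $\Psi N_i$. If $N_i=1$, it maps into $\Gamma(\Psi N_{i+1})$, and $N_{i+1}=1$. So the image of $\Psi\mathcal O_{<m}$ meets $\mathcal K_{pm}$ only in the $[1]$-component.

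(iv) The mixed terms of $(x+x')^{\otimes p}$ are multiples of $x$ in the shuffle algebra, so they vanish in $\Psi D^p(U)$. Thus the rule is additive, and it is bijective by (4.2). By (4.1), the kernel of $\kappa A^m\to\mathcal K_{pm}$ maps to zero in $I^m$. By (ii), $\kappa U^m$ is a complement to this kernel. It has a basis of elements $\gamma_{p^i}(x)$, where $x$ spans the socle of some $M_j=V_b$ with $b\geq2$. These are independent in $I^m$, by Proposition 4.1. The result follows. ∎

For $\nu>1$ we apply Corollary 4.5 to restrictions to $Z$. The objects $\mathcal K_n$, $\mathcal C_n$ and $\kappa U$ then carry actions of $C/Z$. The filtration (4.4) and the maps in (iii) and (iv) are equivariant, because they are natural. The subobject $U^m$ need only be $Z$-invariant.

## 5. Vanishing of the higher resolvents

**Theorem 5.1.** *Let $V\in\mathcal D_\nu$, and let $m$ be a power of $p$. Then*
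$$L^p(V^{\otimes m})\cong L^{pm}(V)^{\oplus m}.$$
*In particular, $\Phi^{p^k}=0$ on $R_{KC}$ for all $k\geq2$.*

The second statement follows from the first, since (1.1) gives
$$\Phi^{p^k}(V)=p^kL^{p^k}(V)-p^{k-1}L^{p^{k-1}}(V^p).$$
We record a consequence before turning to the proof.

**Corollary 5.2.** *Formula (1.3) holds for every $KC$-module. A finite $p$-group $G$ is cyclic if and only if $\Phi^{p^2}=0$ on $R_{KG}$.*

**Proof.** The formula follows from (1.1), (1.2) and Theorem 5.1. If $G$ is not cyclic, it has a quotient $E=C_p\times C_p$. The module $\operatorname{Lie}(p^2)$ has complexity $2$, by [9]. By Lemma 2.2, so does its restriction to a regular copy of $E$. For $V=KE$ this restriction is a summand of $L^{p^2}(V)$. On the other hand, $L^p(V^{\otimes p})$ is a sum of modules induced from stabilisers of multidegrees, and these have order at most $p$. So it has complexity at most $1$, and $\Phi^{p^2}(V)\neq0$. ∎

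Let $n$ be a power of $p$, and apply Proposition 3.3 to $\operatorname{Lie}(n)^*\otimes V^{\otimes n}$. This gives compatible decompositions $I^n=B\oplus I''$ and $Q^n=B\oplus Q''$, and $X_0\to B$ splits. Since $\operatorname{Lie}(n)^*$ is a cyclic module, the surjections $X_0\oplus X_1\to I^n$ and $A^n\to I^n$ factor through each other. They therefore differ only by summands mapping to zero. Thus
$$A^n=B\oplus X\oplus Y,\qquad D^n=D''\oplus Y,\qquad nB\equiv V^n,\tag{5.1}$$
where $X$ is extreme and maps onto $I''$, $Y\subseteq A^+A^+$, and $D''=\ker(X\to Q'')$.

For a direct summand of $\mathcal E_n(V)$, define its *residual part* to be the sum of those indecomposable summands whose middle term is extreme. By (5.1) and the Krull–Schmidt theorem, the remaining summands are split. Call the sequence *plain* if all three terms of its residual part are extreme. Call it *admissible* if the left term of its residual part has no summand of either of the forms
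$$V_s\quad(q<s<2q),\qquad\qquad\Pi\otimes V_s\quad\bigl((p-2)q<s<(p-1)q,\ p\text{ odd}\bigr).$$
Plain sequences are admissible.

When $p=3$, Corollary 4.5(i) shows that the functor $W\mapsto yW/y^2W$ is exact on these sequences. Its value is projective over $C/Z$ precisely when $W$ is extreme. So, for $p=3$, one end of a residual part is extreme if and only if the other is.

**Lemma 5.3.** *For $\nu\geq1$, the sequence $\mathcal E_p(M)$ is admissible for every $M$. It is plain if $M$ is extreme or $p=3$.*

**Proof.** We may assume that $M=[a]\otimes V_s$. By parity, the terms of the residual part are multiples of $\Pi^{a-1}$ in $\mathcal V$.

Let $p\geq5$. The $Z$-blocks of the left term have sizes $1$, $p-1$ or $p$, apart from those given by (4.2) for the blocks of $V_s$. If $M$ is extreme, the latter have size $1$, so the sequence is plain. If $a$ is odd, no block has size $2$. If $a$ is even, a block of size $p-2$ occurs only when $a=2$ and $s=pq-u$ with $0\leq u<q$.

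In this last case the middle term has only blocks of sizes $p-1$ and $p$. The left term has exactly $q-u$ blocks of size $p-2$, exactly $u$ of size $p-3$, and none of size $p-4$. If $u=0$, it has none of size $p-1$, and admissibility follows. If $u>0$, a summand containing a block of size $p-3$ is $\Pi\otimes V_{(p-2)q-u'}$ with $0<u'\leq u$. This summand accounts for all the blocks of size $p-2$, and admissibility again follows.

For $p\leq3$ we may restrict to the subgroup of order $p^2$, and so assume that $\nu=2$.

For $p=2$, the module $D^2(V_s)=\Gamma^2V_s$ is inflated for $s\leq2$, is $V_2\oplus V_4$ for $s=3$, and is a permutation module for $s=4$. So it is always extreme. The module $\Lambda^2V_s$ is extreme for $s=1,2,4$.

For $p=3$, everything is inflated if $s\leq3$. If $s\geq6$, the middle term has no $Z$-blocks of size $1$. By Corollary 4.5(i), neither has the right term, which is therefore extreme. It remains to treat $W=V_4$ and $W=V_5$. Up to split summands, the left terms of $\mathcal E_3(W)$ and $\mathcal E_3(\Pi\otimes W)$ are $\Gamma^3W\cong S^3W$ and $\Pi\otimes\Lambda^3W$. We have $\Lambda^3V_4=V_4$ and $\Lambda^3V_5=V_3\oplus V_7$. By [22], $S^3V_s\cong\Omega^{-3}\Lambda^3V_{9-s}$ modulo induced modules, and these are extreme. So $\Gamma^3W\oplus\Lambda^3W$ has exactly one non-extreme summand. The proof of Lemma 3.2 shows that $\operatorname{Mult}_W(W^{\otimes3})$ is a non-zero projective $K\Sigma_3$-module. By (3.2), a copy of $W$ in $\Gamma^3W$ or $\Lambda^3W$ splits off from $W^{\otimes3}$. Thus the residual left terms are extreme. ∎

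The operator $\omega_n^*$ embeds $Q^n$ in $A^n$. Let $\lambda_n(V)$ be the kernel of the resulting map $\Psi Q^n\to\Psi A^n$. It meets the image of $\Psi A^n$ in $\mathcal C_n(V)$. The factorisation of $\theta\omega_{pm}$ shows that $\sigma$ maps $\lambda_p(A^m)$ into $\lambda_{pm}(V)$. The functor $\lambda=\lambda_p$ is additive. So is the map on Green rings given by
$$\varepsilon(M)=\Psi Q^p(M)-Q^p(\Psi M).$$

**Lemma 5.4.** (i) *The $C/Z$-module $\kappa V_s$ is zero for $s\leq q$ and free for $s\geq2q$.*

(ii) *Let $p$ be odd and $M=\Pi\otimes V_s$. Then $\lambda M$ is an extension of $\Pi\otimes\mathcal K_p(M)$ by $\mathcal C_p(M)$. It is zero for $s\leq(p-2)q$, and is a free $C/Z$-module for $s\geq(p-1)q$.*

(iii) *If $M$ is extreme, then $\varepsilon(M)$ is projective.*

**Proof.** Part (i) is clear. For (ii), first let $\nu=1$. Then $\mathcal K_p(\Pi\otimes V_b)$ is non-zero only for $b=p$, when $\Psi A^p=0$. This gives the extension. Also $\mathcal C_p(\Pi\otimes V_b)$ is non-zero only for $b=p-1$. So $\lambda(\Pi\otimes V_b)$ is $1$ for $b=p-1,p$, and is zero otherwise.

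We claim that the surjection $V_p\to V_{p-1}$ induces an isomorphism on $\lambda(\Pi\otimes-)$. The object $Q^p(\Pi\otimes W)$ has the natural summand $\Pi\otimes\bigl((W\otimes\Lambda^{p-1}W)/\Lambda^pW\bigr)$. For $W=V_p$ with its permutation basis, the second factor is the space of matrices modulo scalars. The diagonal matrices give a summand $V_{p-1}$. This maps isomorphically onto the corresponding factor for $W=V_{p-1}$, which is $V_{p-1}$. The claim follows.

For general $\nu$ and $s\geq(p-1)q$, we deduce that $V_{pq}\to V_s$ induces an isomorphism on $\lambda(\Pi\otimes-)$. The value at $V_{pq}$ is free, because $C/Z$ permutes the blocks freely. This proves (ii). Part (iii) follows from (i), (ii) and (4.4). ∎

**Proof of Theorem 5.1.** We must show that $\delta=\delta_m$ is zero. We use induction on $m$ and, for fixed $m$, on $\nu$. At the same time we prove the following statement.

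$(*)$ *For $\nu\geq2$ and indecomposable $V$, the sequence $\mathcal E_{pm}(V)$ is admissible, and the surjection $\kappa A^m\to\mathcal K_{pm}(V)_{[1]}$ splits over $C/Z$.*

For $m=1$ we have $\delta=0$, and $(*)$ holds by Lemma 5.3 and Corollary 4.5(iv). Let $m>1$. By Lemma 2.3 we may assume that $V=[a]\otimes V_s$. By parity, all extreme objects arising below from $V$ in $p$-power degree have the form $\Pi^{a-1}\otimes W$.

*Step 1: the case $\nu=0$.* All sequences split, so $nQ^n\equiv V^n$ for each power $n$ of $p$. Hence $\Phi$ has extreme values and $\delta(V)$ is a multiple of $\Pi^{a-1}$. It suffices to show that $\chi\delta(V)=0$.

Define an additive map $\chi'$ by $\chi'[1]=1$ and $\chi'[c]=c-p$ for $c\geq2$. By (2.3), the coefficient of $z^n/n$ in $\log\sum_i\chi(\Gamma^iU)z^i$ is $\chi'(U)$ whenever $p\mid n$. Taking logarithms in Proposition 4.1 gives
$$\chi(V^n-nQ^n)=\chi'\Bigl(\sum_{l\mid n,\ l<n}lQ^l\Bigr)\tag{5.2}$$
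for each power $n$ of $p$. In particular $\chi\Phi=-\chi'$. The maps $\chi$ and $\chi'$ agree on extreme objects. So (5.2) for $n=m$ gives $\chi'(\sum_{l\mid m}lQ^l)=\chi'(V^m)$. Then (5.2) for $n=pm$ gives $\chi\delta(V)=0$.

*Step 2: removal of a summand.* Let $\nu\geq1$, and take the decomposition (5.1) for $n=m$. By (4.1),
$$\mathcal E_{pm}(V)=\mathcal E_p(B)\oplus\mathcal E',\qquad\mathcal E':\ 0\to D'\to A'\to Q'\to0,$$
where $\mathcal E'$ is the kernel of the map to $\mathcal E_p(B)$ induced by $\tau$. The same maps give $Q^{pm}(\Psi V)=Q^p(\Psi B)\oplus\bar Q'$. Thus $\Psi Q'$ has a filtration with factors $\mathcal C'$, $\bar Q'$ and $\Pi\otimes\mathcal K'$, as in (4.4).

By Corollary 4.5(iii) and (iv), $\sigma$ kills $\mathcal K_p(Y)$ and $\mathcal C_p(Y)$. So $\mathcal K'$ and $\mathcal C'$ are the images of $\mathcal K_p(X)$ and $\mathcal C_p(X)$. Since $X$ is extreme, $\mathcal K'$ is a multiple of $\Pi^{a-1}$ in $\mathcal V$. Hence every non-split indecomposable summand of $\mathcal E'$ over $Z$ is
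$$\Pi^{a-1}\otimes(0\to V_1\to V_p\to V_{p-1}\to0).$$
It follows that $\mathcal E'$ is plain if $p\geq5$ or $\nu=1$.

Let $R$ be the right term of the residual part of $\mathcal E'$. Applying (5.1) to $\mathcal E_{pm}(V)$ and $\mathcal E_p(B)$ gives $mB^p+pm(Q'-R)\equiv V^{pm}$. By Lemma 5.3, $\Phi$ preserves the span of the extreme objects. Therefore
$$\delta(V)\equiv\Phi(mB-V^m)+pmR\equiv pmR.\tag{5.3}$$

*Step 3: the case $\nu=1$.* Here $\delta(V)\equiv0$, and $\delta(V)$ restricts to zero on the trivial group. So it suffices to prove that $\Psi\delta(V)=0$. By Step 1 and Corollary 4.5(i) and (ii),
$$\Psi\delta(V)=p\,\varepsilon(mU^m-V^m).$$
For odd $p$, let $\mathcal Z$ be the span of $1$, $\Pi$, $V_p-V_{p-1}$ and $\Pi(V_p-V_{p-1})$. For $p=2$, let it be the span of $1$. The values of $\mathcal K_p$ and $\mathcal C_p$ found above show that $\varepsilon(\mathcal Z)=0$. We show that $lU^l-V^l\in\mathcal Z$ for all powers $l\leq m$ of $p$. This is trivial for $l=1$.

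For indecomposable $M$, put $\eta(M)=P_1-P_1/N_1$ if $P_1$ is active, and $\eta(M)=-P_1/N_1$ otherwise. Extend $\eta$ additively. Then $\eta(\mathcal Z)\subseteq\mathcal Z$ and $U^l=Q^l+\eta(U^{l/p})$. By induction on $l$, and since $\delta_{l/p}=0$,
$$lU^l-V^l\in(\Phi+p\eta)(V^{l/p})+\mathcal Z.$$
It is therefore enough to show that $x=(\Phi+p\eta)(M)$ lies in $\mathcal Z$ for each $M=[c]\otimes V_b$. This is clear for $M=1$. For $p=2$ and $M=V_2$ we have $x=0$.

In the other cases $x=pU^p-M^p$, where $U^p$ is formed for $M$. By (5.1) we can write $x=\Pi^{c-1}(n_1V_1+n_2V_{p-1}+n_3V_p)$. Let $x_0$ be its restriction to the trivial group. Then $x\in\mathcal Z$ if and only if $n_2+n_3=0$, that is, if and only if $\chi(x_0)=\chi(\Psi x)$.

Now $\Psi x=\Phi(\Psi M)+p(\Psi M)_{[1]}$, so Step 1 gives $\chi(\Psi x)=t(\Psi M)$. By Step 1 and (4.2),
$$\chi(x_0)=\begin{cases}b(p-c)&\text{if }b\leq c,\\ p-b&\text{if }b>c=1,\\ b(p-c)-p(b-c)&\text{if }b>c\geq2.\end{cases}$$
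In each case this equals $t(\Psi M)$, by (2.4).

*Step 4: for $\nu\geq2$, the object $\Psi Q'$ is the sum of $\bar Q'$ and a projective.* By induction, $(*)$ holds for $m/p$. So $\mathcal E_m(V)$ is admissible, and Lemma 5.4 applies to both $X$ and $D''$. On restriction to $Z$, Corollary 4.5(i) gives
$$X-D''=U^m-B+P'-N,\tag{5.4}$$
where $N$ is the sum of the $N_i$ of degree $m$, and $P'$ is the sum of the inactive $P_i$ of degree $m$.

Suppose that $a$ is odd. Then $X$ is an ordinary module, so $\mathcal C'=0$. By Corollary 4.5(iv),
$$\mathcal K'=\kappa X/(\kappa X\cap A^+A^+).$$
The modules $\kappa X$ and $\kappa D''$ are free over $C/Z$. By (4.2) we have $\dim\kappa P'=\dim\kappa N$. So (5.4) and Corollary 4.5(ii) give $\dim\mathcal K'=\dim\kappa X-\dim\kappa D''$. Also, by the definition of $\mathcal K_m$,
$$(\kappa X\cap D'')/\kappa D''=\mathcal K_m(V)_{[1]}.$$

By $(*)$, the socle of this last module has a basis represented by elements $\gamma_p(x_i)$, where the $x_i\in\kappa A^{m/p}$ are $C$-invariant. The $x_i$ are independent in $I^{m/p}$, by Corollary 4.5(iv). So the $\gamma_p(x_i)$ are independent in $I^m$, by Proposition 4.1. Let $z_i$ be the component of $\gamma_p(x_i)$ in $D''$. It is $C$-invariant, and has the same images as $\gamma_p(x_i)$ in $I^m$ and in $\mathcal K_m(V)$.

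Since $\kappa D''$ is injective, it has a complement $E$ in $\kappa X$ containing the $z_i$. The $z_i$ span the socle of $E\cap D''$, and their span meets $A^+A^+$ trivially. Hence $E\cap A^+A^+=0$. By dimension, $\mathcal K'\cong E$. Thus $\mathcal K'$ is free, as required.

Suppose that $a$ is even. Let $\lambda'$ be the image of $\lambda X$ in $\Psi Q'$. It maps onto $\Pi\otimes\mathcal K'$ and meets the image of $\Psi A'$ in $\mathcal C'$. Hence $\Psi Q'/\lambda'\cong\bar Q'$.

Here $P'=0$, and $\lambda N=0$ by (4.2). So $\lambda D''\to\lambda X$ is injective, by Corollary 4.5(i), and (5.4) gives $\dim\lambda'=\dim\lambda X-\dim\lambda D''$. By Corollary 4.5(iii), $\lambda D''$ maps to zero in $\Pi\otimes\mathcal K'$, so its image lies in $\mathcal C'$. This image is killed by the map to $\Psi Q^p(Q^m)$, which is injective on $\mathcal C'$. Thus it is zero, and $\lambda'\cong\lambda X/\lambda D''$. This is free, because $\lambda X$ and $\lambda D''$ are.

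In both cases $\mathcal K'_{[1]}$ is free, which gives the splitting in $(*)$. In both cases, too, the map $\Psi A'\to\Psi Q'$ is stably isomorphic to $\Psi A'\to\bar Q'$.

*Step 5: the sequence $\mathcal E'$ is plain.* By Step 2 we may assume that $p\leq3$ and $\nu\geq2$. Let $H$ be the subgroup of order $p^2$.

Let $p=3$, and restrict to $H$. By Corollary 4.5(i) for $\Psi V$, the non-split indecomposable summands of $\mathcal E_{pm}(\Psi V)$ have right term $V_2$ or $\Pi\otimes V_2$. So, by Step 4, $\Psi A'\to\Psi Q'$ is surjective on the multiplicity spaces of $1$ and $\Pi$. Each of $\Psi V_4$ and $\Psi V_5$ has $1$ or $\Pi$ as a summand. By Lemma 2.1, any non-extreme summand of $R$ would therefore be a summand of the middle term of the residual part. This is impossible, so $R$ is extreme and $\mathcal E'$ is plain.

Let $p=2$. If $\nu=2$ and $s\leq2$, everything is inflated. If $\nu=2$ and $s\geq3$, then $\dim\Psi V\leq1$, so $\bar Q'=0$. By Step 4, $\Psi Q'$ is free, so $Q'$ has no summand $V_3$. If $\nu>2$, then $\delta(V)$ restricts to zero on $H$, by induction, and (5.3) shows that $R$ is extreme on $H$. Thus $R$ is extreme in all cases.

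Now apply $W\mapsto yW$ to the residual part. The resulting complex has homology only in the middle, where it is the free module $\mathcal K'$. Its last two terms are free, so the first is free as well. Hence the left term of the residual part is extreme.

*Step 6: conclusion.* Let $\nu\geq2$. Step 5 and Lemma 5.3 show that $\mathcal E_{pm}(V)$ is admissible, which completes $(*)$. By (5.3), $\delta(V)\equiv0$. By Step 4, modulo projectives,
$$\Psi\delta(V)=\delta(\Psi V)+p\,\varepsilon(mB-V^m).$$
The first term is zero by induction. The second is a combination of projectives, by Lemma 5.4(iii). By (2.2), $\delta(V)$ is therefore $\Pi^{a-1}$ times a combination of $V_q$, $V_{(p-1)q}$ and $V_{pq}$. Restriction to $Z$ is injective on such combinations, so Step 3 gives $\delta(V)=0$. ∎

## 6. Recursion

It remains to calculate $\Phi^p(V_s)=\Phi(V_s)$. For $p=2$, the theorem of Gow and Laffey [15] on exterior squares gives
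$$\Phi^2(V_{2q-u})=\Phi^2(V_u)+2V_{q+u}-2V_{2q}\qquad(0\leq u<q).$$
From now on $p$ is odd.

The recursion involves two relatives of $L^p$. Let $L_-(U)$, $L_0(U)$ and $L_+(U)$ be the coinvariants, the image of the norm, and the invariants of $\Sigma_p$ on $\operatorname{Lie}(p)\otimes U^{\otimes p}$. Thus $L_0=L^p$. For each of these functors $\mathsf L$, the map $U\mapsto p\mathsf L(U)-U^p$ is additive.

Let $J_a'$ be the radical of the projective cover of $J_a$. By Lemma 3.1(ii), $\mathsf L([a]\otimes W)$ is the sum of a part defined by idempotents, common to all three functors, and a *principal part* $\Pi^{a-1}\otimes\mathsf P(W)$. Here $\mathsf P(W)$ is formed in the same way from $J_a'\otimes W^{\otimes p}$.

Apply invariants and coinvariants to the projective cover of $J_a$. For $L_+$ we obtain $\mathsf P=\operatorname{rad}T_a$. We have $L_0=L_+$ unless $a=1$, when $\mathsf P=\nabla_1$. The kernel of $L_-\to L_0$ is $\Pi^{a-1}\otimes H_1(\Sigma_p,J_a)\otimes F_0$. So $L_-=L_0$ unless $a=2$, when $\mathsf P$ is a functor $G$ with exact sequences
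$$0\to F_0\to G\to\operatorname{rad}T_2\to0,\qquad0\to\nabla_2\to G\to\nabla_0\to0.\tag{6.1}$$
The second sequence comes from the surjection $J_2'\to J_1$.

For $\nu=1$, Lemma 3.1 gives
$$\operatorname{rad}T_a(V_b)\simeq\begin{cases}0&b<a,\\ \Omega^{a-1}V_1&b=a,\\ \Omega^{a-1}V_{b-a}&b>a,\end{cases}\qquad\nabla_1(V_b)\simeq\begin{cases}0&b=1,\\ \Omega V_1&b\geq2,\end{cases}\qquad G(V_b)\simeq\begin{cases}V_1&b\leq2,\\ V_2&b\geq3.\end{cases}\tag{6.2}$$
For the last entry, the second sequence of (6.1) shows that $G(V_b)$ is stably a module $G'$ of dimension $2$. The first shows that $V_b$ is stably, and hence actually, an extension of $G'$ by $V_{b-2}$. So $G'=V_2$.

**Proposition 6.1.** *Let $M=[a]\otimes V_s$, where $s=kq+r$ with $1\leq k\leq p-1$ and $1\leq r\leq q$. In each row of the table,*
$$\Psi\mathsf L(M)\cong\mathsf L'(\Psi M)\oplus\Psi(\Pi^{a-1}\otimes E),\qquad p\mathsf L(M)-M^p\equiv p\,\Pi^{a-1}E.$$

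| $\mathsf L$ | $a$ | $k$ | $\mathsf L'$ | $E$ |
|---|---|---|---|---|
| $L_+$ | any | $k<a$ | $L_+$ | $0$ |
| $L_+$ | any | $k=a$ | $L_0$ | $\Omega^{a-1}V_q$ |
| $L_+$ | any | $k>a$ | $L_0$ | $\Omega^{a-1}V_{s-aq}$ |
| $L_0$ | $1$ | $k=1$ | $L_-$ | $0$ |
| $L_0$ | $1$ | $k\geq2$ | $L_0$ | $\Omega V_q$ |
| $L_-$ | $2$ | $k=1$ | $L_0$ | $V_q$ |
| $L_-$ | $2$ | $k=2$ | $L_0$ | $V_{q+r}$ |
| $L_-$ | $2$ | $k\geq3$ | $L_0$ | $V_{2q}$ |

**Proof.** There are natural maps
$$L_-(\Psi M)\xrightarrow{\ \alpha\ }\Psi\mathsf L(M)\xrightarrow{\ \beta\ }L_+(\Psi M),$$
whose composite has image $L_0(\Psi M)$. Their kernels and cokernels are additive functors of the restriction of $M$ to $Z$.

Consider the principal parts for a single block $V_b$. By Lemma 3.1(ii), the source of $\alpha$ is a line if $b=a\pm1$ and $b<p$, and is zero otherwise. The target of $\beta$ is a line if $b=a$, and is zero otherwise. The map $\beta$ is bijective for $\operatorname{rad}T_a(V_a)=T_a(V_a)$. The map $\alpha$ is bijective for $\nabla_1(V_2)=T_2(V_2)$ and for $G(V_1)=T_1(V_1)$. In all other cases the maps are zero, by (6.2).

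The blocks of $V_s$ have sizes $k$ and $k+1$. So $\beta$ is an isomorphism in row 1, and $\alpha$ is an isomorphism in row 4.

In rows 3 and 7 both maps vanish on the principal parts of the blocks. Hence $L_0(\Psi M)$ is a natural summand of $\Psi\mathsf L(M)$. Its complement is additive, and takes distinct simple values $S$ and $S'$ on blocks of sizes $k+1$ and $k$. Its value on $V_s$ is therefore $(S\otimes V_r)\oplus(S'\otimes V_{q-r})$, which is as stated.

In row 2 the image of $\alpha$ is $L_0(\Psi M)$. On spaces of dimension at most $a+1$, the functor $\operatorname{rad}T_a$ is dual to $\nabla_{a-1}$. By Lemma 3.1(i), the inclusion $V_s\to V_{(k+1)q}$ induces an isomorphism on the cokernel of $\alpha$. In rows 5, 6 and 8 the image of $\beta$ is $L_0(\Psi M)$. By Lemma 3.1(i) and (6.1), the surjection $V_{(k+1)q}\to V_s$ induces an isomorphism on the kernel of $\beta$. The blocks of $V_{(k+1)q}$ are permuted freely by $C/Z$. So in these four rows the cokernel or kernel is projective, and (6.2) identifies it. This proves the isomorphism.

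By Proposition 3.3 we may write $\mathsf L(M)=B\oplus(\Pi^{a-1}\otimes W)$, where $pB\equiv M^p$ and the second summand is formed from $X_1$. We must show that $W\equiv E$.

Let $p\geq5$. By the isomorphism just proved, $\Psi W$ and $\Psi E$ have the same $[c]$-components for $2\leq c\leq p-2$. By (2.2), $W-E$ is then congruent to a combination of the elements
$$V_{2q-u}-V_{2q+u}+V_{4q-u}-\dots+V_{(p-1)q-u}\qquad(0<u<q).$$
Since $W$ is a module and $E$ is zero or indecomposable, a non-zero combination is possible only if $p=5$ and $E=V_{2q+u}$. In that case $W$ has a summand $V_{2q-u}$, and we are in row 3 with $(a,k)=(2,4)$ or $(1,3)$. If $(a,k)=(2,4)$, then $\Psi M$ has even parity. So $\Psi\mathsf L(M)$ has no $\Pi$-component, $W$ has no block of size $1$, and the summand $V_{2q-u}$ cannot occur.

For $p=3$ the congruence holds whenever $\mathsf L(M)=L_0(M)$, by Lemma 5.3. Also $\operatorname{Lie}(3)\otimes\operatorname{sgn}\cong\operatorname{Lie}(3)^*$, so $L_-(\Pi\otimes V_s)$ is dual to $\Pi\otimes L_+(V_s)$. For both $p=3$ and $p=5$ it therefore remains to show that, when $\mathsf L=L_+$ and $a=1$, the modules $W$ and $E$ have the same summands $V_t$ with $q<t<2q$.

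In this case there is an exact sequence $0\to L_0(V_s)\to L_+(V_s)\to V_s\to0$. The additive functor $\kappa L_+/\kappa L_0$ embeds in $\kappa$, because $\nabla_1(V_b)$ has no trivial summand. By (6.2) and a dimension count, it has dimension $1$ on blocks of size at least $3$, and vanishes on the others. So its value on $V_s$ is $\kappa V_{s-q}\cong\kappa E$. We already know that $L_0(V_s)$ is the sum of $B$ and an extreme module. By Lemma 5.4(i), $\kappa W$ is the sum of $\kappa E$ and a free module. Since $\kappa V_t=V_{t-q}$ for $q<t<2q$, the result follows. ∎

Define elements $f_0(s)$, $f_*(s)$ and $f_a(s)$ of $R_{KC}$, for $1\leq a\leq p-1$, by
$$f_0(s)=\Phi^p(V_s),\qquad\Pi f_*(s)=pL_-([2]V_s)-([2]V_s)^p,\qquad\Pi^{a-1}f_a(s)=pL_+([a]V_s)-([a]V_s)^p.$$
They are compatible with inflation and vanish for $s=0$. Put $f_p=0$. Let $g_{a,b}=\sum_cf_c$, with $c$ ranging as in (2.1). Let $g'_{a,b}$ be the same sum with $f_1$, if it occurs, replaced by $f_0$. Extend $\Omega$ linearly to $R_{KC}$.

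**Theorem 6.2.** *Let $p$ be odd. Then*
$$f_0(1)=-1,\qquad f_*(1)=2,\qquad f_a(1)=(-1)^{a-1}(p-a).$$
*For each of these functions $f$, the element $f(s)$ has dimension $sf(1)$. Let $s=kq+r$, where $1\leq k\leq p-1$ and $1\leq r\leq q$. Then, modulo multiples of $V_{pq}$,*
$$f_0(s)=\begin{cases}\Omega f_*(r)+f_0(q-r)&\text{if }k=1,\\ \Omega^kf_{k+1}(r)+\Omega^{k-1}f_k(q-r)+p\,\Omega V_q&\text{if }k\geq2,\end{cases}$$
$$f_a(s)=\Omega^kg_{a,k+1}(r)+\Omega^{k-1}g'_{a,k}(q-r)+\begin{cases}0&\text{if }k<a,\\ p\,\Omega^{a-1}V_q&\text{if }k=a,\\ p\,\Omega^{a-1}V_{s-aq}&\text{if }k>a,\end{cases}$$
$$f_*(s)=\Omega^kg'_{2,k+1}(r)+\Omega^{k-1}g'_{2,k}(q-r)+\begin{cases}pV_q&\text{if }k=1,\\ pV_{q+r}&\text{if }k=2,\\ pV_{2q}&\text{if }k\geq3.\end{cases}$$

**Proof.** The initial values follow from the identity $\chi\Phi=-\chi'$ in Step 1 of Section 5, together with the comparison of $L_-$, $L_0$ and $L_+$ above. The dimensions follow by restriction to the trivial group.

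By Proposition 6.1, $f(s)-pE$ is a combination of extreme modules, and
$$\Psi\bigl(\Pi^{a-1}(f(s)-pE)\bigr)=p\mathsf L'(\Psi M)-(\Psi M)^p.$$
Expand the right side by (2.1), (2.2) and additivity. On combinations of extreme modules the kernel of $\Psi$ is $\mathbb ZV_{pq}$. Moreover $\Psi\Omega^jW=\Pi^jW$ when $W$ is inflated from $C/Z$. This gives the three formulae. ∎

The dimension fixes the multiple of $V_{pq}$ in each formula. So Theorem 6.2 determines $\Phi^p$, and it uses no multiplication in the Green ring.

As an example, let $p=3$ and $\nu=2$, and let us find $L^3(V_4)$ and $L^9(V_4)$. With $q=1$, the theorem gives $f_0(2)=2V_2-2V_3$, $f_0(3)=3V_2-3V_3$ and $f_*(3)=3V_2$. With $q=3$, it then gives
$$f_0(4)=2V_2-2V_3+2V_8-2V_9,\qquad f_0(6)=3V_7-3V_9,$$
$$f_0(8)=3V_6-V_8-2V_9,\qquad f_0(9)=3V_6-3V_9.$$
Since $V_4^3=V_2+2V_3+3V_4+3V_6+V_8+2V_9$, we obtain
$$L^3(V_4)=\tfrac13\bigl(V_4^3+f_0(4)\bigr)=V_2+V_4+V_6+V_8.$$
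Furthermore,
$$\Phi^3(V_4^3)=14V_2-14V_3+9V_6+9V_7+5V_8-23V_9,$$
$$V_4^9=85V_2+3110V_3+171V_4+3195V_6+85V_8+25790V_9.$$
By (1.3), $L^9(V_4)$ is one ninth of the sum of these two elements:
$$L^9(V_4)=11V_2+344V_3+19V_4+356V_6+V_7+10V_8+2863V_9.$$
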